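\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\disc}{\mathbb{D}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\de}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tree}{\mathcal{T}}
\newcommand{\zeros}{\mathcal{Z}}
\newcommand{\targets}{\mathcal{Q}}
\newcommand{\thekr}{SLE$(\frac{16}{3},-\frac{2}{3})$}
\newcommand{\thecle}{CLE$(\frac{16}{3})$}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

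\title[A short proof of the full scaling limit of the FK Ising model]{The FK Ising loop ensemble as a branching SLE: a short proof of the full scaling limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kemppainen and Smirnov showed that the loops of the critical FK Ising model and their exploration tree converge jointly to \thecle{} and branching \thekr. We give a shorter proof, based on Smirnov's theorem on the Dobrushin observable and on the crossing bounds of Chelkak, Duminil-Copin and Hongler. The complex value of that observable at the target point determines the law of a branch, so no second observable is needed. Compactness and the recovery of the loops from the tree follow from the fact that the boundary of an unexplored region changes colour only twice.
\end{abstract}
\maketitle

\section{Introduction}

Planar lattice models at a continuous phase transition are expected to become conformally invariant as the mesh tends to zero. Schramm \cite{Sch00} introduced the SLE curves as the possible limits of one interface. Sheffield \cite{She09} built the conformal loop ensembles (CLE) from a branching version of these curves, as the possible limits of all interfaces together. For site percolation on the triangular lattice, the passage from one interface to all of them is due to Camia and Newman \cite{CN06}.

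For the FK Ising model, Smirnov \cite{Smi10} proved that a fermionic observable has a conformally covariant limit, and convergence of the Dobrushin interface to SLE$(\frac{16}{3})$ followed in \cite{CDHKS14}. Kemppainen and Smirnov then described the limit of the loops touching the boundary \cite{KS19}, and finally of all loops \cite{KS16}. This article gives a new proof of the last result.

\subsection{The main theorem}

\begin{theorem}[Kemppainen--Smirnov \cite{KS16}]\label{thm:main}
Let $\Omega_\delta$ be wired domains of mesh $\delta$ with roots $a_\delta$. Suppose that they converge in the Carath\'eodory sense with respect to $0$ to a simply connected domain $\Omega\neq\C$ with a marked prime end $a$. Then the critical FK Ising loop ensemble of $\Omega_\delta$ and its exploration tree converge jointly in distribution to \thecle{} and its branching \thekr{} exploration tree rooted at $a$, in the topology of Section~\ref{sssec:topology}.
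\end{theorem}

No regularity of $\partial\Omega$ is assumed. We define the terms next, and compare the proof with earlier ones in Section~\ref{ssec:structure}.

\subsection{The loop representation of the FK Ising model}

We work in lattice units. Colour $(i,j)\in\Z^2$ black if $i+j$ is even and white otherwise. Unit squares are called \emph{tiles} and their edges \emph{sides}. Each tile has a black and a white diagonal.

A \emph{wired domain} is a Jordan domain bounded by black diagonals. A \emph{Dobrushin domain} $(D,a,b)$ is a Jordan domain whose boundary consists, counterclockwise, of a side $a$, a path of white diagonals (the \emph{free arc}), another side $b$, and a path of black diagonals (the \emph{wired arc}). Either path may be a single vertex.

A configuration opens exactly one diagonal in each tile of the domain, and boundary diagonals count as open. This cuts the domain into right triangles. In each triangle, join the midpoints of the two legs by a segment, oriented with black on its left. The segments form loops and, in a Dobrushin domain, also an \emph{interface} from $a$ to $b$. The critical FK Ising measure gives a configuration probability proportional to $\sqrt2^{\,\#\text{loops}}$.

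The open diagonals of either colour form a random cluster model with $q=2$ and $p=\sqrt2/(1+\sqrt2)$. We use its domain Markov, finite energy and FKG properties freely \cite{Gri06}.

\subsection{The exploration tree}\label{ssec:tree}

In a Dobrushin domain $(D,a,b)$, let $\Delta$ be the triangle with leg $a$. Let $a'$ be its other leg and $h$ its hypotenuse. One \emph{step} of the exploration removes a closed \emph{cell}, as follows.
\begin{itemize}
\item If $h$ is not a crosscut of $D$, the cell is $\Delta$. A Dobrushin domain $(D',a',b)$ remains.
\item If $h$ is a crosscut, it cuts off a region bounded by diagonals of one colour. The cell is then the whole tile of $\Delta$. Its two remaining sides are $a''$, adjacent to $a$, and $b''$, opposite to $a$. Two Dobrushin domains $(D',a',b)$ and $(D'',a'',b'')$ remain.
\end{itemize}
Here $D'$ is empty if $a'=b$. Identify sides with their midpoints. Join $a$ to $a'$ and, in the second case, also to $a''$. The edge from $a$ to $a''$ is called a \emph{jump}. Repeating this in each remaining domain gives a planar tree rooted at $a$, the \emph{exploration tree}. Its \emph{branches} are the paths from the root to its vertices. We write $D(e)$ for the domain entered at the vertex $e$. The part of the tree inside $D(e)$ descends from $e$.

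A wired domain is rooted by choosing a triangle whose hypotenuse lies on the boundary. Removing it opens one loop and leaves a Dobrushin domain whose free arc is a single vertex. The resulting tree is the one in \cite{KS16}: a branch follows a loop until it would be cut off from its target, and then jumps to a new loop.

Induction on the number of steps gives three properties.
\begin{enumerate}
\item[(T1)] Deleting the jumps leaves the interface and the loops, each loop cut open so that it runs from some $a''$ to the leaf $b''$. Along a branch, the side $b$ changes only at jumps. If a diagonal of the wired arc is still on the boundary after a step, the part of the wired arc between it and $b$ has stayed the same or shrunk. The same holds for the free arc.
\item[(T2)] Stop a branch at a stopping time, at the vertex $e$. Given the configuration outside $D(e)$, the configuration inside is the FK Ising model of $D(e)$.
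\item[(T3)] The set $D\setminus D(e)$ is connected.
\end{enumerate}
Call $D\cap\partial D(e)$ a \emph{frontier} in $D$. It is connected, by (T3) and the unicoherence of $D$. It contains $e$ unless $e$ is the root or a leaf. Since $D(e)$ is a Dobrushin domain,
\begin{equation}\label{eq:frontier}
\parbox{0.8\textwidth}{\emph{every arc of a frontier consists of at most two sides and at most three open paths, each of one colour.}}
\end{equation}

\subsection{The continuum objects and the topology}

\subsubsection{Radial \thekr}

Let $(\Upsilon,\Phi)$ be a continuous process with $X=(\Phi-\Upsilon)/2\in[0,\pi]$. Put
\[
\zeros=\{t: X_t\in\{0,\pi\}\},\qquad d(s)=\inf(\zeros\cap[s,\infty)).
\]
Suppose that
\begin{enumerate}
\item[(S1)] $\zeros$ has Lebesgue measure zero and $\Phi_t=\Phi_0+\int_0^t\cot X_u\,\de u$;
\item[(S2)] for every $s$, the process $X_t-\frac13\int_s^t\cot X_u\,\de u$ is a local martingale on $[s,d(s))$ with quadratic variation $\frac43(t-s)$.
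\end{enumerate}
Thus $\de\Upsilon=\sqrt\kappa\,\de B-\frac{\kappa-6}{2}\cot X\,\de t$ off $\zeros$, with $\kappa=\frac{16}3$. The two conditions determine the law from the initial values (Appendix~\ref{app:unique}). The Loewner chain
\begin{equation}\label{eq:loewner}
\partial_tg_t=-g_t\,\frac{g_t+e^{i\Upsilon_t}}{g_t-e^{i\Upsilon_t}},\qquad g_0=\mathrm{id},
\end{equation}
is \emph{radial \thekr} in $\disc$ with target $0$ and force point $e^{i\Phi}$. Other targets are obtained by M\"obius maps. Since $\cot$ is decreasing, (S1) determines $\Phi$ from $\Phi_0$ and $\Upsilon$.

\subsubsection{Branching SLE and CLE}\label{sssec:cle}

Fix any countable dense set $\targets\subset\disc$. \emph{Branching \thekr} is a family $(\gamma^z)_{z\in\targets}$ of radial \thekr{} curves from a common root, with $X^z_0=0$, coupled as follows. Given $\gamma^{z_1},\dots,\gamma^{z_m}$, the curve $\gamma^z$ follows each $\gamma^{z_i}$ until $z$ is separated from $z_i$. After the last of these times, its pair $(\Upsilon^z,\Phi^z)$ continues from its current value according to (S1) and (S2). The \emph{tree} $\tree$ is the closure of this family.

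An \emph{excursion} is the restriction of some $\gamma^z$ to the closure of a component of $[0,\infty)\setminus\zeros^z$. Excursions of $\gamma^z$ and $\gamma^w$ \emph{overlap} if they share a nontrivial stretch of the common initial part of these curves. Overlapping is an equivalence relation, and the excursions in one class extend each other and converge to a closed curve. The ensemble \thecle{} is the closure $\Theta$ of the set of these loops. We do not assume these facts, nor the existence of the curves $\gamma^z$. They come out of the proof.

\begin{remark}
In \cite[Section~4]{She09} one takes only the excursions along which $X^z$ passes from one endpoint of $[0,\pi]$ to the other, and completes each by following the tree towards its starting point. This gives the same loops, because almost surely every class contains such an excursion. Indeed, at a rational time within an excursion, choose a target $w$ not yet separated from $z$ for which $X^w$ is close to the required endpoint. Then $X^w$ exits $(0,\pi)$ there with conditional probability close to one.
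\end{remark}

\subsubsection{Convergence of curves and collections of curves}\label{sssec:topology}

As in \cite{KS16}, all objects are first mapped to $\disc$ by the Riemann map normalized at $0$. Theorem~\ref{thm:main} asserts the joint convergence of
\begin{enumerate}
\item[(a)] the set of all loops, in the Hausdorff metric built on the uniform distance modulo reparametrization;
\item[(b)] the set of all branches, in the same sense;
\item[(c)] the branches $\gamma^z$ parametrized by capacity seen from $z$, uniformly on $[0,\infty)$ for each $z\in\targets$, and uniformly for $(z,t)$ in compact subsets of $\disc\times[0,\infty)$.
\end{enumerate}

\begin{remark}
In \cite{KS16}, items (b) and (c) are written as a single Hausdorff metric on capacity-parametrized curves, while the estimates in that parametrization concern targets in a compact set. Such a restriction cannot be avoided. If the root is $1$ and $z\to-1$, any curve from $1$ to $z$ reaches the imaginary axis in a capacity time tending to zero. So the set of all capacity-parametrized branches is not equicontinuous, and is not a Hausdorff limit of finite sets. We therefore read the tree topology as (b) together with (c).
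\end{remark}

\subsection{On the structure of the proof and on earlier work}\label{ssec:structure}

The proof in \cite{KS16} constructs a second observable, with a pole at the target, and finds its scaling limit. It then combines two martingales, one of them carrying auxiliary random signs. Regularity comes from \cite{AB99} and from a radial adaptation of \cite{KS17}. The loops are recognized through the multiple points of SLE.

Garban and Wu \cite{GW20}, following Benoist and Hongler \cite[Appendix~A]{BH19}, avoid a second observable for one branch with a boundary target. They rely on \cite{CDHKS14} and \cite{KS17}, and they sketch the case of an interior target. The recent preprint \cite{OAI26} treats whole-plane loops for all $1\le q<4$, through a four-point observable, six-arm estimates and chordal convergence. The case $q=4$ is deduced in \cite{ADHLM26} from convergence to the Gaussian free field.

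We use two published results on the critical model, stated as Theorems~\ref{thm:smirnov} and~\ref{thm:cdh}. Both are also inputs of \cite{KS16}. We do not use chordal convergence, the theorems of \cite{AB99,KS17}, arm exponents, H\"older estimates or path properties of SLE. Two observations make this possible.
\begin{itemize}
\item The value of Smirnov's observable at the target is a \emph{complex} martingale. One real projection of it appears in \cite{KS16}. The full value gives both the drift and the quadratic variation of $X$ (Sections~\ref{sec:obs} and~\ref{sec:law}).
\item By \eqref{eq:frontier}, a bound on monochromatic crossings controls all frontiers at once. This yields tightness and the approximation of the tree by finitely many branches (Section~\ref{sec:apriori}). It also identifies $\zeros$ as the limit of the jump times, which matches excursions with loops (Section~\ref{sec:proof}).
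\end{itemize}

Several devices are borrowed, although we prove the versions we need. Counting macroscopic segments goes back to \cite{AB99}. Attaching a stopping time to each pair of pieces of a curve, as in Proposition~\ref{prop:neck}, is from \cite{KS17}. The iteration in Proposition~\ref{prop:finite} follows \cite{CN06,KS16}, and the martingale is passed to the limit as in \cite{CDHKS14}. Lemma~\ref{lem:force} is a radial counterpart of \cite[Lemma~2.5]{MS16a} and \cite[Lemma~3.3]{MS16b}, which are used for the same purpose in \cite{GW20}.

\section{The observable at the target point}\label{sec:obs}

\subsection{Conformal coordinates}

We use the theorems of Koebe, Carath\'eodory and Loewner, and the following standard estimates \cite{Law05,Pom92}. In them $|x|=1$ and $0<r\le\frac12$.
\begin{enumerate}
\item[(C1)] (Beurling) If $g:G\to\disc$ is conformal and onto, $g(z)=0$ and $E\subset G$ is connected, then $\diam g(E)\le C(\diam E/\dist(z,\partial G))^{1/2}$.
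\item[(C2)] Suppose moreover that $G\subset\disc$, $z=0$ and $g'(0)>0$. If $\disc\setminus G\subset B(x,r)$, then $|g(w)-w|\le Cr$ on $G$ and $\log g'(0)\le Cr^2$. If $G\cap B(x,r)=\emptyset$, then $\log g'(0)\ge c(r)>0$.
\item[(C3)] (Wolff) If $f:\disc\to\disc$ is univalent, then $f(\disc\cap\partial B(x,r'))$ has length at most $C/\sqrt{\log(1/r)}$ for some $r'\in(r,\sqrt r)$.
\end{enumerate}

Until the end of Section~\ref{sec:law} we consider any sequence of Dobrushin domains $D^n$, with conformal maps $\Psi_n$ onto $\disc$, such that
\begin{equation}\label{eq:setting}
\dist(\Psi_n^{-1}(0),\partial D^n)\to\infty .
\end{equation}
We draw everything in $\disc$ by means of $\Psi_n$, and often drop the index $n$. By (C1), the diameters of the cells are uniformly $o(1)$ as $n\to\infty$.

\begin{remark}
In \cite{KS16} the curves are drawn on a square--octagon lattice, and the domain is thickened by less than a lattice step. This moves curves by at most one tile. It also changes the Riemann map by $o(1)$ uniformly. Indeed, in the coordinates of the larger domain, (C1) joins each boundary point of the smaller domain to $\partial\disc$ by a small continuum outside it, so \cite[Corollary~2.4]{Pom92} applies. The same holds for the removal of the root triangle.
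\end{remark}

For $z\in\disc$, the branch $\gamma_n^z$ visits the vertices $e_0,e_1,\dots$ whose domains $D_k=D(e_k)$ contain $z$. It ends within $o(1)$ of $z$. When there is only one target we apply a M\"obius map and take $z=0$.

Let $g_k:D_k\to\disc$ be conformal with $g_k(0)=0$ and $g_k'(0)=e^{t_k}>0$. Let $\Upsilon_k<\Phi_k<\Upsilon_k+2\pi$ be arguments of the images of the marked points $e_k$ and $b_k$ of $D_k$, chosen so that $|\Upsilon_{k+1}-\Upsilon_k|\le\pi$. Put $X_k=(\Phi_k-\Upsilon_k)/2$. We assign time $t_k$ to step $k$, interpolate, and keep everything constant after the last step. For bounded $t_k$, Beurling's estimate shows that $t_k$ differs by $o(1)$ from the capacity of the branch itself.

Suppose that $t_j\le T$ and that the branch from $e_j$ to $e_k$ has a small diameter $d$. Apply (C1) to the union of the cells removed in between, and then (C2). Since the boundary away from the tip keeps its colour, we get
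\begin{equation}\label{eq:modulus}
\begin{gathered}
g_j(D_j\setminus D_k)\subset B\big(e^{i\Upsilon_j},C_T\sqrt d+o(1)\big),\\
|t_k-t_j|+|\Upsilon_k-\Upsilon_j|+|\Phi_k-\Phi_j|\le C_T\sqrt d+o(1).
\end{gathered}
\end{equation}
In particular one step changes these quantities by $o(1)$. Just after a jump the marked sides are adjacent, so $X_k$ is within $o(1)$ of $0$ or $\pi$.

\subsection{The observable and its martingale property}

For a tile $w$ of a Dobrushin domain $D$, define
\[
F_D(w)=\sum_e\E\Big[\mathbf 1_{\{e\text{ is on the interface}\}}\exp\big(-\tfrac i2W(b,e)\big)\Big].
\]
The sum is over two opposite sides of $w$, and $W(b,e)$ is the total turn of the reversed interface from $b$ to $e$.

\begin{theorem}[{Smirnov \cite[Theorem~2.2]{Smi10}}]\label{thm:smirnov}
Let Dobrushin domains of mesh $\delta\to0$ converge in the Carath\'eodory sense to $(\Omega,a,b)$ with $a\ne b$. Let $\Lambda$ map $\Omega$ conformally onto a horizontal strip of fixed width, sending $a$ and $b$ to its ends. Then $\delta^{-1/2}F$ converges locally uniformly to $\sqrt{\Lambda'}$, up to the choice of the root and a nonzero constant factor depending only on the direction of the side $b$.
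\end{theorem}

For $D_k$ we may take $\Lambda=\log\big((g_k-e^{i\Phi_k})/(g_k-e^{i\Upsilon_k})\big)$. Then $\Lambda'(0)=e^{t_k}(e^{-i\Upsilon_k}-e^{-i\Phi_k})=2iM_k^2$, where
\begin{equation}\label{eq:M}
M=e^{t/2}\,\sqrt{\sin X}\;e^{i(X-\Phi)/2}.
\end{equation}

\begin{proposition}\label{prop:mart}
Fix $0\le s<T$ and $h>0$. Let $\sigma$ be the first step with $t_\sigma\ge s$, and let $\tau\ge\sigma$ be the first step with $t_\tau\ge T$ or $X_\tau\notin(h,\pi-h)$. Then $(M_{k\wedge\tau})_{k\ge\sigma}$ is uniformly within $o(1)$ of a martingale.
\end{proposition}

\begin{proof}
We may assume $\sigma<\tau$. Let $F_k$ be the value of $F_{D_k}$ at a fixed tile containing the target. For large $n$ and $\sigma\le k<\tau$, the next step cannot be a jump, by \eqref{eq:modulus}. So the branch follows the interface of $D_\sigma$. The turn $W(b,e)$ depends only on the unexplored part of this interface, so (T2) shows that $F_{k\wedge\tau}$ is a martingale.

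Rescaled to conformal radius one, the possible domains $\Psi_n^{-1}(D_k)$ form a precompact family in the Carath\'eodory topology. Their mesh tends to zero and their marked points stay apart. Hence Theorem~\ref{thm:smirnov} gives $F_k=c_n(\pm M_k+o(1))$ uniformly, with $c_n\neq0$ known at step $\sigma$.

The sign does not change with $k$. Indeed, $|M_k|$ is bounded below, $M_{k+1}=M_k+o(1)$, and $F_k$ is an average of at most two possible values of $F_{k+1}$, with weights bounded below by finite energy.
\end{proof}

\section{A priori bounds for branches and trees}\label{sec:apriori}

\subsection{Crossings by frontiers}

A \emph{topological rectangle} is a finite, connected and simply connected subgraph of the square lattice with two marked disjoint boundary arcs. Its discrete extremal length $\ell$ is the effective resistance between these arcs, for unit conductances.

\begin{theorem}[{Chelkak--Duminil-Copin--Hongler \cite[Theorem~1.1]{CDH16}}]\label{thm:cdh}
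For every $L>0$ there is $c>0$ with the following property. In any topological rectangle, under any boundary conditions, the critical FK Ising probability of an open path between the marked arcs is at least $c$ if $\ell\le L$, and at most $1-c$ if $\ell\ge1/L$.
\end{theorem}

We need this in conformal coordinates. Say that a Dobrushin domain $D$ is \emph{drawn at scale $r$} if it is drawn by a conformal map under which all half-tiles have diameter at most $r/20$. Let $Q$ be the part of $D$ between two disjoint crosscuts $I$ and $J$. A \emph{crossing} of $Q$ is a path of diagonals in $Q$ such that some diagonal at its first vertex leaves $Q$ through $I$, and some diagonal at its last vertex leaves $Q$ through $J$. The next lemma is a routine consequence of Theorem~\ref{thm:cdh}, proved in Appendix~\ref{app:quad}.

\begin{lemma}\label{lem:quad}
Let $D$ be drawn at scale $r$, and let $\dist(I,J)\ge r$ and $\diam I\le Lr$. Fix a colour, and condition on the diagonals of that colour not contained in $Q$. Then $Q$ has $m$ disjoint open crossings of that colour with probability at most $(1-c)^m$, where $c=c(L)>0$.
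\end{lemma}

Let $N_n(\eps)$ be the largest number of disjoint segments of branches with diameter at least $\eps$.

\begin{lemma}\label{lem:N}
For every $\eps>0$ the sequence $N_n(\eps)$ is tight.
\end{lemma}

\begin{proof}
Each such segment crosses, away from its endpoints, one of finitely many fixed horizontal or vertical strips of width $\eps/4$. Suppose that $m$ disjoint segments cross the same strip. Take one minimal crossing from each. They leave $m-1$ gaps between them.

Consider two neighbouring segments, starting at $e$ and $e'$. We may assume that $e$ does not descend from $e'$. Then the first segment avoids $D(e')$, since it could enter only through $e'$, while the second lies in $D(e')$. So the frontier of $D(e')$ separates the two, and contains an arc crossing the strip within the gap. By \eqref{eq:frontier}, this arc contains an open crossing of one of five equal substrips.

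Crossings in different gaps are disjoint, since the tree contains no lattice vertex. Hence some substrip has $(m-1)/10$ disjoint open crossings of one colour. Apply Lemma~\ref{lem:quad}.
\end{proof}

\begin{lemma}\label{lem:annulus}
There is a universal function $p$ with $p(0+)=0$ such that the following holds. Let $D$ be drawn at scale $\eta$ as a Jordan domain, and let $x\in\partial D$. Let $S\subset D\cap B(x,\eta)$ and $W\subset D\setminus B(x,\eps)$ be connected. Then
\[
\P(\text{some frontier in $D$ meets both $S$ and $W$})\le p(\eta/\eps).
\]
\end{lemma}

\begin{proof}
Each circle about $x$ of radius $2^j\eta\in(\eta,\eps)$ contains a crosscut of $D$ that separates $S$ from $W$. Order these crosscuts from $S$ to $W$. Consecutive ones bound $m\ge\log_2(\eps/\eta)-2$ disjoint regions, and Lemma~\ref{lem:quad} applies to each with $L=2$. A side meets at most two of them. By \eqref{eq:frontier}, a frontier meeting $S$ and $W$ gives open crossings of one colour in $(m-4)/3$ consecutive regions. This has probability at most $2m(1-c)^{(m-4)/3}$.
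\end{proof}

\begin{corollary}\label{cor:ball}
Let $0<\eta<\eps<\frac14$, let $\sigma$ be a stopping time with $t_\sigma\le T$, and let $n$ be large. Draw $D_\sigma$ as $\disc$ by means of $g_\sigma$. Let $x\in\partial\disc$ be known at step $\sigma$, and put $S=\disc\cap B(x,\eta)$. Each of the following holds with conditional probability at least $1-p(\eta/\eps)$.
\begin{enumerate}
\item[(i)] If $x=e_\sigma$, then $D_k\cap S=\emptyset$ at the first step $k\ge\sigma$ with $e_k\notin B(x,\eps)$.
\item[(ii)] If $|x-e_\sigma|>\eps$, then for every $k\ge\sigma$ either $S\subset D_k$ or $S\cap D_k=\emptyset$.
\end{enumerate}
In case (i) it follows that $c(\eta)\le t_k-t_\sigma\le C\eps^2$.
\end{corollary}

\begin{proof}
The cells are still small by (C1). Put $W=\disc\setminus B(x,\eps)$. A connected set that meets both $D_k$ and the first cell removed after $\sigma$ must meet the frontier of $D_k$.

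If (i) fails, this applies to $S$, and the frontier also contains $e_k\in W$. If (ii) fails, the frontier meets $S$, and the observation applies to $W$ because $0\in W\cap D_k$. Now use (T2) and Lemma~\ref{lem:annulus}. The last claim is (C2).
\end{proof}

\subsection{The unexplored domain has no bottlenecks}

\begin{proposition}\label{prop:neck}
Fix a target. For every $\eps>0$ there is $\eta>0$ such that, for large $n$, the following holds with probability at least $1-\eps$. For every $k$, every crosscut of $D_k$ with diameter at most $\eta$ and distance at least $\eps$ from $e_k$ cuts off a part of $D_k$ of diameter at most $\eps$.
\end{proposition}

\begin{proof}
Put $\rho=\eps/20$. Cut $\partial\disc$ into arcs of diameter at most $\rho$. Cut the branch into stretches, ending each one when the branch has moved distance $\rho$ from its start. A \emph{piece} is one of these arcs, or the union of the cells removed during one stretch. Number the pieces chronologically, the arcs first. They are connected and have diameter at most $3\rho$. By Lemma~\ref{lem:N} there is $K$ such that there are at most $K$ pieces with probability at least $1-\eps/2$.

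Let $S_l$ be the component of $D_l\cap B(e_l,2\eta)$ adjacent to $e_l$. For $i<j\le K$, let $\sigma=\sigma_{ij}$ be the first step $l$ of the stretch of piece $j$ at which $\overline{S_l}$ meets piece $i$, if there is one. This is a stopping time. We claim that, with conditional probability at least $1-Kp(2\eta/\rho)$,
\begin{equation}\label{eq:swallow}
D_k\cap S_\sigma=\emptyset\quad\text{for all $k>\sigma$ with $|e_k-e_\sigma|>10\rho$.}
\end{equation}

Consider the components $W$ of $D_\sigma\setminus\overline{B(e_\sigma,\rho)}$ that reach beyond distance $10\rho$ from $e_\sigma$. There are at most $K$ of them. Indeed, if there are several, choose in each a path across the annulus of radii $\rho$ and $10\rho$. Each sector between consecutive paths contains a point of $\partial D_\sigma$ at radius $5\rho$, and hence contains a piece (as far as it has been built by step $\sigma$). If \eqref{eq:swallow} fails, the frontier of $D_k$ in $D_\sigma$ meets $S_\sigma$ and one of the sets $W$, as in Corollary~\ref{cor:ball}(i). The claim follows from Lemma~\ref{lem:annulus}.

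Choose $\eta<\rho/2$ with $K^3p(2\eta/\rho)\le\eps/2$. Assume that there are at most $K$ pieces and that \eqref{eq:swallow} holds for all pairs $i<j$. Let $I$ be a crosscut as in the statement, with endpoints on pieces $i\le j$. These pieces are far from $e_k$, so they are complete by step $k$ and disjoint from $D_k$. We now join the endpoints of $I$ by a small path outside $D_k$.

This is immediate if $i=j$ or if both endpoints are on $\partial\disc$. Otherwise one endpoint is on the cell removed at some step $l\le k$ of the stretch of piece $j$. This cell meets $\partial D_l$ in an arc of diameter $o(1)$ containing $e_l$. Hence $I\subset S_l$, and so $\sigma=\sigma_{ij}\le l$. Since $e_\sigma$ is in piece $j$, we have $|e_k-e_\sigma|>10\rho$. By \eqref{eq:swallow}, $\overline{S_\sigma}$ is disjoint from $D_k$. The required path runs through piece $i$, $\overline{S_\sigma}$ and piece $j$.

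Together with $I$, the path forms a closed curve of diameter at most $6\rho+5\eta<\eps$. Its winding number is constant on each component of $D_k\setminus I$, and the two values differ by one. So one component lies in the convex hull of the curve.
\end{proof}

\subsection{A priori bounds for a branch}

\begin{proposition}\label{prop:tight}
For every $\eps>0$ there is $T$ such that, for large $n$, with probability at least $1-\eps$ we have $D_k\subset B(0,\eps)$ whenever $t_k\ge T$. Moreover, the curves $\gamma^0_n$ are tight for uniform convergence on $[0,\infty)$.
\end{proposition}

\begin{proof}
If $t_k\ge T$, the frontier of $D_k$ comes within $e^{-T}$ of $0$. If also $D_k\not\subset B(0,\eps)$, the frontier meets $\disc\setminus B(0,\eps)$, because this connected set meets the first cell. By \eqref{eq:frontier}, an open path then crosses one of five fixed concentric annuli, whose moduli tend to infinity with $T$. The probability of this tends to zero, by the usual construction of circuits of the opposite colour from Theorem~\ref{thm:cdh} and the FKG inequality.

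It remains to prove equicontinuity on $[0,T]$. Let $\eps$ now be small compared with $e^{-T}$, and take $\eta<\eps$ from Proposition~\ref{prop:neck}. Choose $r<\frac14$ so that the bound in (C3) is less than $\eta$. Let $\tau_0=0,\tau_1,\dots$ be the successive steps at which the branch has moved distance $5\eps$. Their number is tight by Lemma~\ref{lem:N}.

Fix $\tau=\tau_j$ with $t_\tau\le T$, and put $x=g_\tau(e_\tau)$. Let $l>\tau$ be the first step with $g_\tau(e_l)\notin B(x,r/2)$. By Corollary~\ref{cor:ball}(i) and a union bound, there is $c>0$ such that with probability at least $1-\eps$ we have $t_l-t_\tau\ge c$ for all such $j$.

By (C3), $I=g_\tau^{-1}(\disc\cap\partial B(x,r'))$ has diameter at most $\eta$ for some $r'\in(r,\sqrt r)$. For $\tau\le k\le l$, it is a crosscut of $D_k$ separating $e_k$ from $0$. The part containing $0$ has diameter greater than $\eps$, by Koebe's theorem. On the event of Proposition~\ref{prop:neck} it follows that $\dist(e_k,I)\le\eps$ for all these $k$. Hence $l<\tau_{j+1}$.

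So, with probability at least $1-2\eps$, consecutive times $t_{\tau_j}$ in $[0,T]$ are at least $c$ apart. This is the required equicontinuity.
\end{proof}

\subsection{A priori bounds for the tree}

Enumerate $\targets$, and let $\targets_m$ consist of its first $m$ points. Let $R_n(m)$ be the largest diameter of a domain $D(e)$ that contains no point of $\targets_m$.

\begin{proposition}\label{prop:finite}
For every $\eps>0$, $\displaystyle\lim_{m\to\infty}\limsup_{n\to\infty}\P(R_n(m)>\eps)=0$.
\end{proposition}

\begin{proof}
Given $m$ and $\alpha>0$, we first find $m'>m$ such that, for large $n$, the following holds with probability at least $1-\alpha$:
\begin{equation}\label{eq:fat}
\parbox{0.8\textwidth}{every maximal domain $D(e)$ avoiding $\targets_m$ that has diameter greater than $\eps$ contains a point of $\targets_{m'}$ at distance at least $\eps/5$ from $e$.}
\end{equation}
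Apply Proposition~\ref{prop:neck} to all targets in $\targets_m$, with parameter $\min(\eps/10,\alpha/m)$. Let $\eta<\eps/100$ work for all of them. By maximality, the parent domain of $D(e)$ is one of the domains $D_k$ of these targets. Pick $y\in D(e)$ with $|y-e|>\eps/2$.

Suppose that no ball of radius $\eta/3$ centred on $\partial B(e,\eps/4)$ lies in $D(e)$. Then this circle is followed, within distance $\eta$, by a closed polygon with vertices outside $D(e)$ and edges of length at most $\eta$. A generic path from $e$ to $y$ in $D(e)$ crosses the polygon an odd number of times. So one of its edges contains a crosscut of $D(e)$ separating $e$ from $y$. This is also a crosscut of the parent domain, and both parts have diameter at least $\eps/5$, contrary to Proposition~\ref{prop:neck}. Hence such a ball exists, and \eqref{eq:fat} holds once $\targets_{m'}$ meets every ball of radius $\eta/3$ in $\disc$.

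Iterate this to obtain $m_0<m_1<\dots<m_K$. Suppose that \eqref{eq:fat} holds at each stage, and that some domain of diameter greater than $\eps$ avoids $\targets_{m_K}$. For each $i<K$ it lies in a maximal domain $D(f_i)$ avoiding $\targets_{m_i}$, and \eqref{eq:fat} gives a point $z_i\in\targets_{m_{i+1}}\cap D(f_i)$. The part of $\gamma^{z_i}_n$ after $f_i$ has diameter at least $\eps/6$.

These $K$ segments are disjoint, since the domains along the $i$th contain $z_i$ and those along the later ones do not. Therefore, for large $n$,
\[
\P(R_n(m_K)>\eps)\le K\alpha+\P(N_n(\eps/6)\ge K).
\]
Choose $K$ large by Lemma~\ref{lem:N}, and then $\alpha$ small.
\end{proof}

\section{Determining the law of a branch}\label{sec:law}

\begin{theorem}\label{thm:branch}
Assume \eqref{eq:setting} and that $(\Upsilon_0,\Phi_0)$ converges as $n\to\infty$. Then the branch $\gamma^0_n$ and its pair $(\Upsilon,\Phi)$ converge jointly in distribution to radial \thekr{} and its driving pair. The curve converges uniformly on $[0,\infty)$, and the pair converges locally uniformly.
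\end{theorem}

The triples are tight by Proposition~\ref{prop:tight} and \eqref{eq:modulus}. Pass to a subsequence, and to a coupling in which they converge almost surely to $(\gamma,\Upsilon,\Phi)$.

Let $G_t$ be the component of $0$ in $\disc\setminus\gamma[0,t]$, and let $g_t$ be its normalized Riemann map. If $t_k\to t$, then $D_k$ converges to $G_t$ in the Carath\'eodory sense, so $g_t'(0)=e^t$. By \eqref{eq:modulus}, the set $g_s(G_s\setminus G_t)$ shrinks to $e^{i\Upsilon_s}$ as $t\downarrow s$, locally uniformly in $s$. By Loewner's theorem, $g_t$ solves \eqref{eq:loewner}. The chain determines the curve, since the nonempty sets $G_s\cap\partial G_t\subset\gamma[s,t]$ shrink to $\gamma(t)$ as $s\uparrow t$. So it suffices to verify (S1) and (S2).

\subsection{The motion of the force point}

A \emph{flow line} is a solution of
\[
\dot y_t=\cot\frac{y_t-\Upsilon_t}2,\qquad \Upsilon_t<y_t<\Upsilon_t+2\pi .
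\]
This is \eqref{eq:loewner} on the unit circle. Let $\zeta_s(y)$ be the time at which the flow line with $y_s=y$ ceases to exist. Thus $\zeta_s(y)>t$ exactly when $g_s(G_t)$ contains all points of $\disc$ near $e^{iy}$.

\begin{lemma}\label{lem:flow}
Almost surely the following hold.
\begin{enumerate}
\item[(i)] Off $\zeros$, the function $\Phi$ is a flow line.
\item[(ii)] For every flow line $y$, the distance $|y-\Phi|$ is non-increasing while it is positive.
\item[(iii)] For every rational $s\ge0$, the function $\zeta_s$ is locally constant outside a closed set of Lebesgue measure zero.
\end{enumerate}
\end{lemma}

\begin{proof}
Claims (i) and (ii) are local in time. Let $t_j\to s$. For a short time after $s$, the removed sets stay away from $e^{iy_s}$ in the coordinates $g_j$, by \eqref{eq:modulus}. By Schwarz reflection, the flow line is then the limit of $\arg g_k(Y)$ for any points $Y\in\partial D_j$ with $g_j(Y)\to e^{iy_s}$. Taking $Y=b_j$ proves (i).

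If $y_s>\Phi_s$, then $Y$ is on the wired arc, and $(y-\Phi)/2\pi$ is the limit of the harmonic measure of the part of that arc between $b_k$ and $Y$. Both this part and the domain shrink with $k$, by (T1). So the harmonic measure does not increase. The case $y_s<\Phi_s$ is symmetric, and (ii) follows.

Fix $s$ and $\theta\in(0,2\pi)$. Apply Corollary~\ref{cor:ball}(ii) at the first step $\sigma$ with $t_\sigma\ge s$, with $x=e^{i(\Upsilon_\sigma+\theta)}$ and a small fixed $\eps$. With probability at least $1-p(\eta/\eps)$, its conclusion holds for infinitely many $n$. Then, for every $t>s$, the set $\disc\cap B(e^{i(\Upsilon_s+\theta)},\eta/2)$ lies in $g_s(G_t)$ or is disjoint from it. Letting $\eta\to0$, we see that $\zeta_s$ is almost surely constant near $\Upsilon_s+\theta$. Fubini's theorem gives (iii).
\end{proof}

\begin{lemma}\label{lem:force}
Condition (S1) holds almost surely.
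\end{lemma}

\begin{proof}
The claim is local, and by symmetry we may work near a time at which $X<\pi$. So take a rational interval $[s,t]$ on which some flow line $Y$ satisfies $Y>\Phi$. By Lemma~\ref{lem:flow}(ii), $Y-\Phi$ is monotone. Hence $\Phi$ has an integrable derivative almost everywhere.

Let $u$ be a point of differentiability. Lemma~\ref{lem:flow}(ii), applied to the flow lines started at time $u$, gives
\[
\dot\Phi_u\ge\cot\frac{y-\Upsilon_u}{2}\qquad\text{for all }y\in(\Phi_u,\Upsilon_u+2\pi).
\]
This is impossible if $X_u=0$. So $\zeros\cap[s,t]$ is a null set, and $\dot\Phi=\cot X$ almost everywhere by Lemma~\ref{lem:flow}(i).

It remains to show that $Y-\Phi$ is absolutely continuous. Consider a flow line started at time $s$ in $(\Phi_s,Y_s]$. It cannot meet $\Phi$ while it exists, by Lemma~\ref{lem:flow}(i) and uniqueness for its equation. If it ceases to exist by time $t$, it tends to $\Upsilon$, hence to $\Phi$, and we continue it by $\Phi$.

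The gap between two such lines is continuous and non-increasing: first because $\cot$ is decreasing, and then by Lemma~\ref{lem:flow}(ii). If the two lines have the same lifetime, the gap is $C^1$ before that time and zero afterwards. It is then absolutely continuous.

Partition $[\Phi_s,Y_s]$ into short intervals. Then $Y-\Phi$ is the sum of the corresponding gaps, where the lowest line is $\Phi$ itself. The total variation of each gap is at most the length of its interval. So the singular part of $Y-\Phi$ has mass at most the total length of the first interval and of those on which $\zeta_s$ is not constant. By Lemma~\ref{lem:flow}(iii), this length tends to zero as the partition is refined.
\end{proof}

\subsection{Solution of the martingale problem}

\begin{proof}[Proof of Theorem~\ref{thm:branch}]
It remains to check (S2). Fix $s<T$. For all but countably many $h$, the first time after $s$ at which $X$ is outside $(h,\pi-h)$, truncated at $T$, is almost surely the limit of its discrete counterparts. Multiply the increments in Proposition~\ref{prop:mart} by bounded continuous functions of the past of $(\Upsilon,\Phi)$, and let $n\to\infty$. By bounded convergence, the process \eqref{eq:M} stopped at this time is a martingale. Hence $M$ is a continuous local martingale on $[s,d(s))$.

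On this interval $\de\Phi=\cot X\,\de t$, and $X=\Phi+2\arg M$ is a semimartingale. Write $\log M=\frac12(t-i\Phi)+f(X)$, where $f(x)=\frac12(\log\sin x+ix)$. Then
\[
f'=\tfrac12(\cot x+i),\qquad f''=-(\cot x-i)f',\qquad \tfrac12(1-i\cot x)=-if'.
\]
It\^o's formula therefore gives
\[
\frac{\de M}{Mf'(X)}=\Big(\de X-\frac14\cot X\,\de\langle X\rangle\Big)+i\Big(\frac34\,\de\langle X\rangle-\de t\Big).
\]
Since $Mf'(X)\neq0$, both brackets are differentials of local martingales. The second has finite variation, so $\de\langle X\rangle=\frac43\,\de t$. The first then says that $X-\frac13\int\cot X\,\de t$ is a local martingale.
\end{proof}

\subsection{The jump times}

We keep the coupling above.

\begin{lemma}\label{lem:jumps}
Let $0\le s<t$.
\begin{enumerate}
\item[(i)] The time of the first jump after $s$ converges in probability to $d(s)$.
\item[(ii)] The set $G_s\setminus G_t$ almost surely has nonempty interior.
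\end{enumerate}
\end{lemma}

\begin{proof}
At a jump, $X_k$ is within $o(1)$ of $\{0,\pi\}$. So the lower limit in (i) is at least $d(s)$.

Conversely, let $\sigma$ be the first step with $t_\sigma\ge s$ and $X_\sigma\notin(\eta/3,\pi-\eta/3)$. Then $\limsup t_\sigma\le d(s)<\infty$, and $g_\sigma(b_\sigma)\in B(g_\sigma(e_\sigma),\eta)$. By Corollary~\ref{cor:ball}(i), except with probability $p(\eta/\eps)+o(1)$, this ball is cut off within a further time $C\eps^2$. The side $b$ has then changed, so there has been a jump, by (T1). Let $\eta\to0$ and then $\eps\to0$.

For (ii), apply Corollary~\ref{cor:ball}(i) at the first step with $t_\sigma\ge s$, with $C\eps^2<t-s$, and let $\eta\to0$.
\end{proof}

\section{The proof of the main theorem}\label{sec:proof}

Take any sequence $\delta_n\to0$. Then \eqref{eq:setting} holds, the images of the roots converge, and $X_0\to0$. For $z\neq w$ in $\targets$, let $\rho_n(z,w)$ be the time on $\gamma^z_n$ of its last vertex in common with $\gamma^w_n$. These times are tight by Proposition~\ref{prop:tight}.

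By Skorokhod's theorem, we may pass to a subsequence and couple the configurations so that almost surely:
\begin{itemize}
\item all the branches $\gamma_n^z$, $z\in\targets$, converge with their driving pairs, as in Theorem~\ref{thm:branch};
\item $\rho_n(z,w)\to\rho(z,w)<\infty$, and $\sup_nN_n(\eps)<\infty$ for every $\eps>0$;
\item $R_n(m)\to R(m)$ for every $m$, and $R(m)\downarrow0$ by Proposition~\ref{prop:finite};
\item the convergence in Lemma~\ref{lem:jumps}(i) holds for all $z\in\targets$ and all rational $s$.
\end{itemize}
We show that $(\gamma^z)$ is a branching \thekr, and that the trees and the loops converge almost surely to the sets $\tree$ and $\Theta$ built from it. Since the sequence $\delta_n$ was arbitrary, this proves Theorem~\ref{thm:main}.

\subsection{The joint law of the branches}

The curves $\gamma^z[0,\rho(z,w)]$ and $\gamma^w[0,\rho(w,z)]$ are two parametrizations of one curve. The discrete time changes between them converge, by the kernel theorem. This curve separates $z$ from $w$. Otherwise a path joining them at positive distance from it would keep them in one discrete domain after their last common vertex.

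No shorter initial part separates them. Suppose that $\gamma^z[0,u]$ does, with $u<\rho(z,w)$. Capacity from $z$ increases strictly, so the common curve later spends a time interval in the open set $G^z_u$. During this interval it moves, while its capacity from $w$ stays constant. This is impossible, since $\gamma^w$ is parametrized by that capacity.

Now condition on $\gamma^{z_1}_n,\dots,\gamma^{z_m}_n$, and stop $\gamma_n^z$ at its first vertex on none of them. By (T2), the rest of $\gamma^z_n$ is a branch of the FK Ising model in the current Dobrushin domain. Almost surely these domains satisfy \eqref{eq:setting} and their marked points converge. By Theorem~\ref{thm:branch}, the conditional law of the remaining driving pair converges almost surely to the law (S1), (S2) started from the limiting value. Testing against bounded continuous functions of the past shows that this is also the conditional law in the limit. So $(\gamma^z)$ is a branching \thekr.

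For item (c) of Section~\ref{sssec:topology}, it remains to check uniformity in $z$. If $|z|\le r<1$ and $t_k^z\le T$, Koebe's theorem gives $B(z,c)\subset D_k^z$ with $c=c(r,T)$. For $|w-z|<c/2$ the two branches therefore share their first $k$ steps, and $|t^w_k-t^z_k|\le C|w-z|$. Together with the convergence for $z\in\targets$, this shows that $(z,t)\mapsto\gamma_n^z(t)$ converges locally uniformly to a continuous function.

\subsection{Convergence of the tree}

Let $\tree_n$ be the set of all branches. Let $\tree_n(m)$ be the set of initial parts of the curves $\gamma^z_n$, $z\in\targets_m$, and define $\tree(m)$ likewise. Then $\tree_n(m)\to\tree(m)$.

Once a branch leaves those aimed at $\targets_m$, it stays in the closure of a domain avoiding $\targets_m$. So the Hausdorff distance between $\tree_n$ and $\tree_n(m)$ is at most $R_n(m)+o(1)$. Hence $\tree_n$ converges to the closure of $\bigcup_m\tree(m)$, and this closure is compact.

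To identify it with $\tree$, we approximate $\gamma^z[0,s]$ by whole branches. By Lemma~\ref{lem:jumps}(ii), the times $\rho(z,w)$, $w\in\targets$, are dense. Choose targets $w_j$ for which these times are distinct and decrease to $s$. The parts of the discrete branches to finitely many of the $w_j$, after they leave $\gamma_n^z$, are disjoint for large $n$. Since $\sup_nN_n(\eps)<\infty$ for every $\eps$, the diameters of their limits tend to zero as $j\to\infty$. Thus $\gamma^{w_j}\to\gamma^z[0,s]$, and item (b) follows.

\subsection{Convergence of the loops}

The jumps cut each $\gamma^z_n$ into \emph{runs}. By (T1), each run is an initial part of a loop, and different runs of one branch lie on different loops.

By Lemma~\ref{lem:jumps}(i), every point of $\zeros^z$ is a limit of jump times, and a compact interval disjoint from $\zeros^z$ eventually contains no jump time. So each excursion $E$ is the limit of the run $E_n$ that contains its middle time. Conversely, take runs of $\gamma^z_n$ with diameters bounded below. By uniform convergence on $[0,\infty)$, their starting times are bounded and their durations are bounded below. As $\zeros^z$ has empty interior, along a subsequence they equal $E_n$ for one excursion $E$.

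Let $\ell_n(E)$ be the loop containing $E_n$. If $E$ and $E'$ overlap, then $E_n$ and $E'_n$ share an edge, so $\ell_n(E)=\ell_n(E')$ for large $n$. Conversely, suppose that $\ell_n(E)=\ell_n(E')$ for infinitely many $n$. Then one of the two runs is an initial part of the other, and lies on both branches. So $E$ and $E'$ overlap, and one extends the other. Hence overlapping is an equivalence relation, each class is ordered by extension, and different classes correspond to different discrete loops.

Any loop of diameter greater than $R_n(m)$ starts at a vertex whose domain meets $\targets_m$. Cut it at the last such vertex. This writes the loop as
\begin{equation}\label{eq:loop}
\parbox{0.8\textwidth}{a run of some $\gamma^z_n$ with $z\in\targets_m$, followed by a path of diameter at most $R_n(m)+o(1)$.}
\end{equation}

Apply this to $\ell_n(E)$, with $R(m)<\diam E$. Every subsequence has a further subsequence along which the run in \eqref{eq:loop} is $E^m_n$, for some excursion $E^m$ in the class of $E$. Along it, $\ell_n(E)$ is within $R(m)+o(1)$ of $E^m$. Every excursion extending $E^m$ is within $R(m)$ of $E^m$, since its run is an initial part of the same loop. As $R(m)\to0$, the excursions of the class converge to a curve $\ell(E)$, and $\ell_n(E)\to\ell(E)$. In particular $\ell(E)$ is closed.

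The bound on $N_n(\eps)$ shows that only finitely many of the loops $\ell(E)$ have diameter greater than $\eps$. So their closure $\Theta$ is compact. The late excursions of $\gamma^z$ belong to distinct classes, so their loops shrink to $z$. Hence $\Theta$ contains every point of $\overline\disc$ as a trivial loop.

Each $\ell(E)$ is a limit of discrete loops. Conversely, take any sequence of discrete loops, along a subsequence of $n$. If their diameters tend to zero, they accumulate at a trivial loop. If not, \eqref{eq:loop} shows that along a further subsequence they equal $\ell_n(E)$ for one excursion $E$. In both cases they accumulate in $\Theta$. Thus the loop ensembles converge to $\Theta$ in the Hausdorff metric. This is item (a), and Theorem~\ref{thm:main} is proved. \qed

\appendix

\section{Auxiliary result on crossings}\label{app:quad}

\begin{proof}[Proof of Lemma~\ref{lem:quad}]
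Consider the graph formed by the vertices and diagonals of the given colour that are contained in $Q$. Its components are simply connected, because $Q$ is. At most one component $H$ contains a crossing, open or not. Indeed, two disjoint crossings, prolonged to $I$ and $J$, bound a region inside $Q$, and the lattice faces of this region that meet $\{\dist(\cdot,I)=r/2\}$ connect them.

The diagonals leaving $H$ hit $\partial Q$ in their cyclic order. So the vertices with a diagonal leaving through $I$ form a boundary arc of $H$, and likewise for $J$. This makes $H$ a topological rectangle.

The function $\min(1,\dist(\cdot,I)/r)$ is at most $\frac1{10}$ on the first arc and at least $\frac9{10}$ on the second. It varies only along diagonals within distance $r$ of $I$. A diagonal of $H$ is at lattice distance at least $1/\sqrt2$ from $\partial D$. By Koebe's theorem, its squared diameter in the drawing is at most a constant times the area of its tile. So the Dirichlet energy of the function on $H$ is at most $C(L+2)^2$, and the effective resistance is bounded below in terms of $L$. Theorem~\ref{thm:cdh} and the domain Markov property give the case $m=1$.

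For $m>1$, reveal the open crossing closest to one lateral side of $Q$. This gives no information on the diagonals beyond it. If there are $m$ disjoint open crossings, then $m-1$ of them lie strictly beyond it. The argument above applies unchanged to that part of $Q$, and we conclude by induction.
\end{proof}

\section{Auxiliary result on the driving process}\label{app:unique}

We check that (S1) and (S2) determine the law. Let $\mathcal L=\frac23\partial_x^2+\frac13\cot x\,\partial_x$, and for $f\in C^2[0,\pi]$ put
\[
A_t=f(X_t)-\int_0^t\mathcal Lf(X_u)\,\de u .
\]
Suppose first that $f$ is constant near both endpoints. By (S2), $A_{t\wedge d(s)}-A_s$ is a martingale for $t\ge s$, with quadratic variation at most $C(t-s)$. Concatenate these martingales over the dyadic intervals of length $2^{-m}$. On $[0,T]$ the result is bounded in $L^2$, and it equals $A-A_0$ for all large $m$, by the uniform continuity of $X$. So $A$ is a martingale.

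Suppose next only that $f'(0)=f'(\pi)=0$. Multiplying $f'$ by smooth cutoffs at distance $h$ from the endpoints gives functions $f_h$ of the first kind, with $\mathcal Lf_h\to\mathcal Lf$ boundedly on $(0,\pi)$. Since $\zeros$ is a null set, $A$ is again a martingale. Taking $f=\cos$ and $f=\cos^2$, we find that $V=\cos X$ solves
\[
\de V=-V\,\de t+\sqrt{\tfrac43(1-V^2)}\,\de B .
\]
This equation has a unique solution by the Yamada--Watanabe theorem \cite[Chapter~IX, Theorem~3.5]{RY99}. Then (S1) recovers $\Phi$ and $\Upsilon=\Phi-2X$.

Finally, the scale density $(\sin x)^{-1/2}$ of $\mathcal L$ is integrable and its speed measure is finite. So $d(s)<\infty$ almost surely, and $X$ started near an endpoint exits $(0,\pi)$ there with probability close to one.

\begin{thebibliography}{99}

\bibitem{AB99} M.~Aizenman and A.~Burchard. H\"older regularity and dimension bounds for random curves. \emph{Duke Math. J.} 99, 1999.

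\bibitem{ADHLM26} E.~Averous, H.~Duminil-Copin, T.~He, P.~Lammers and I.~Manolescu. Conformal invariance of the planar four-state Potts model and its random-cluster representation. arXiv:2610.08507, 2026.

\bibitem{BH19} S.~Benoist and C.~Hongler. The scaling limit of critical Ising interfaces is CLE$_3$. \emph{Ann. Probab.} 47, 2019.

\bibitem{CN06} F.~Camia and C.~M. Newman. Two-dimensional critical percolation: the full scaling limit. \emph{Comm. Math. Phys.} 268, 2006.

\bibitem{CDH16} D.~Chelkak, H.~Duminil-Copin and C.~Hongler. Crossing probabilities in topological rectangles for the critical planar FK-Ising model. \emph{Electron. J. Probab.} 21, 2016.

\bibitem{CDHKS14} D.~Chelkak, H.~Duminil-Copin, C.~Hongler, A.~Kemppainen and S.~Smirnov. Convergence of Ising interfaces to Schramm's SLE curves. \emph{C. R. Math. Acad. Sci. Paris} 352, 2014.

\bibitem{GW20} C.~Garban and H.~Wu. On the convergence of FK-Ising percolation to SLE$(16/3,16/3-6)$. \emph{J. Theoret. Probab.} 33, 2020. arXiv:1802.03939.

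\bibitem{Gri06} G.~Grimmett. \emph{The Random-Cluster Model}. Springer, 2006.

\bibitem{KS16} A.~Kemppainen and S.~Smirnov. Conformal invariance in random cluster models. II. Full scaling limit as a branching SLE. arXiv:1609.08527, 2016.

\bibitem{KS17} A.~Kemppainen and S.~Smirnov. Random curves, scaling limits and Loewner evolutions. \emph{Ann. Probab.} 45, 2017.

\bibitem{KS19} A.~Kemppainen and S.~Smirnov. Conformal invariance of boundary touching loops of FK Ising model. \emph{Comm. Math. Phys.} 369, 2019.

\bibitem{Law05} G.~F. Lawler. \emph{Conformally Invariant Processes in the Plane}. American Mathematical Society, 2005.

\bibitem{MS16a} J.~Miller and S.~Sheffield. Imaginary geometry I: interacting SLEs. \emph{Probab. Theory Related Fields} 164, 2016.

\bibitem{MS16b} J.~Miller and S.~Sheffield. Imaginary geometry II: reversibility of SLE$_\kappa(\rho_1;\rho_2)$ for $\kappa\in(0,4)$. \emph{Ann. Probab.} 44, 2016.

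\bibitem{OAI26} OpenAI. Square-lattice FK interfaces and nested loops for $1\le q<4$. Preprint, github.com/openai/math, 2026.

\bibitem{Pom92} Ch.~Pommerenke. \emph{Boundary Behaviour of Conformal Maps}. Springer, 1992.

\bibitem{RY99} D.~Revuz and M.~Yor. \emph{Continuous Martingales and Brownian Motion}, third edition. Springer, 1999.

\bibitem{Sch00} O.~Schramm. Scaling limits of loop-erased random walks and uniform spanning trees. \emph{Israel J. Math.} 118, 2000.

\bibitem{She09} S.~Sheffield. Exploration trees and conformal loop ensembles. \emph{Duke Math. J.} 147, 2009.

\bibitem{Smi10} S.~Smirnov. Conformal invariance in random cluster models. I. Holomorphic fermions in the Ising model. \emph{Ann. of Math.} 172, 2010.

\end{thebibliography}

\end{document}
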